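# Topological Constraint Theory beyond Maxwell Counting: Floppy Modes of Networks with Broken Angular Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract**

Topological constraint theory estimates the number of floppy modes per atom of a glass as $f=3-n_c$, where $n_c$ is the number of constraints per atom. This estimate ignores redundant constraints. Here, we replace it by a formula that is asymptotically exact for generic networks with large rings, whatever their chemistry and whichever bond angles are broken. The formula is a maximum over groups of atoms, in which the angular constraints around each atom are counted as a planar truss. The proof relies on a conserved current built from a state of stress and a floppy mode. For random networks, we then reduce the calculation of $f$ to a finite system of polynomial equations. Finally, we treat the network-forming oxides, sodium silicate, and random networks of corner-sharing tetrahedra.

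## 1. Introduction

### *1.1 Constraint counting in glass science*

Glass compositions are too numerous to be explored one at a time, so simple rules linking chemistry to mechanical behavior are valuable. Topological constraint theory (TCT), founded by Phillips and Thorpe [1,2] and reviewed by Bauchy [3], provides such a rule. It compares the three degrees of freedom of an atom with the average number $n_c$ of bond-stretching (BS) and bond-bending (BB) constraints:

$$f\approx\max(3-n_c,\,0)\qquad\textbf{(Eq. 1)}$$

When all angles are intact, this places the isostatic threshold at a mean coordination number of 2.4. However, many applications depend on some angles being broken. This is the case for Si–O–Si angles in silica [4], for angles at non-bridging oxygens [3], and for temperature-dependent constraints in general [5].

### *1.2 The problem of redundant constraints*

**Eq. 1** fails when some regions of a network are overconstrained while others are flexible. Several approaches address this issue.

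(1) When all angles are intact, the molecular theorem of Katoh and Tanigawa gives an exact count [6]. The associated pebble game is no longer exact once angles are broken [7].

(2) Bethe-lattice calculations describe random networks of bodies joined by bars [8,9]. Related allocation problems have been solved rigorously [10,11]. However, a broken angle acts as a pivot, which is not equivalent to three generic bars (see **Sec. 5.4**).

(3) Peled recently obtained the asymptotic count, in every dimension, for regular graphs of large girth and for broad classes of random graphs [12]. These results concern central forces. BB constraints fill the truss with triangles, so that it is no longer locally a tree.

(4) Jackson and Tanigawa proved Graver's conjecture [13]. Together with [14], this characterizes generic rigidity in three dimensions, and a polynomial-time algorithm has followed [15]. The characterization covers every finite truss, but involves families of overlapping sets of arbitrarily distant atoms. It does not directly give a local enumeration rule or $f$ as a function of composition.

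### *1.3 Scope of this paper*

Our main result (**Theorem 1**) is an enumeration rule that is exact up to a vanishing error per atom for all networks with large rings and any pattern of broken angles. It leads to the thermodynamic limit of $f$ for random networks (**Theorem 2**). To our knowledge, neither was available for networks mixing intact and broken angles. The proofs use neither [6] nor [13].

## 2. Atomic networks as mechanical trusses

### *2.1 Floppy modes*

A network is a simple graph of $N$ atoms with coordination numbers at most $\Delta$. The letter $C$ denotes constants that depend only on $\Delta$. Let $\partial v$ be the set of neighbors of atom $v$. The intact angles at $v$ form an arbitrary graph $A_v$ on $\partial v$, where $ab\in A_v$ means that the angle $a$–$v$–$b$ is constrained. We represent this constraint by a bar $ab$, called a *chord* centered at $v$.

The positions $p_a\in\mathbb R^3$ are generic, that is, their coordinates are algebraically independent. A velocity field $q$ *preserves* the bar $ab$ if

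$$(p_a-p_b)\cdot(q_a-q_b)=0\qquad\textbf{(Eq. 2)}$$

These equations, one for each bond and chord, are the rows of the rigidity matrix $R$. The number of floppy modes, including rigid-body motions, is $F=\dim\ker R$.

### *2.2 Angular constraints acting on a group of atoms*

Place the vertices of $A_v$ generically in the *plane* and form the rigidity matrix of this planar truss. For $Y\subseteq\partial v$, let $\varphi_v(Y)$ be the rank of the $2|Y|$ columns belonging to $Y$. This counts the independent BB constraints at $v$ that act on $Y$ when the other neighbors are held fixed.

As a rank function, $\varphi_v$ is nondecreasing and submodular. It vanishes if all angles at $v$ are broken. If all are intact and $v$ has coordination number $r\ge2$, then

$$\varphi_v(Y)=\min(2|Y|,\,2r-3)\qquad\textbf{(Eq. 3)}$$

### *2.3 The refined enumeration*

For a set $Z$ of atoms, let $b(Z)$ be the number of bonds with at least one end in $Z$. We define

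$$\Gamma(Z)=3|Z|-b(Z)-\sum_v\varphi_v(Z\cap\partial v),\qquad \Gamma^*=\max_Z\Gamma(Z)\qquad\textbf{(Eq. 4)}$$

The empty set gives $0$ and the whole network gives $N(3-n_c)$. Hence, **Eq. 1** amounts to testing only these two sets. Since $\Gamma$ is supermodular, $\Gamma^*$ can be computed in polynomial time [16].

**Theorem 1.** *(i) Every network satisfies $F\ge\Gamma^*$.*

*(ii) For every $\Delta$ and $\varepsilon>0$, there is an integer $g$ such that every network satisfies*

$$F\le\Gamma^*+\varepsilon N+CN_g\qquad\textbf{(Eq. 5)}$$

*where $N_g$ is the number of atoms lying on rings of fewer than $g$ bonds.*

Rings are cycles of chemical bonds. The triangles created by chords are not restricted.

## 3. Rigidity of networks with large rings

We now prove **Theorem 1**. The idea is to hold a suitable set of atoms fixed and show that the remaining constraints carry almost no stress.

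### *3.1 Reduction of the angular constraints*

We use the homogeneous coordinates $P_a=(p_a,1)$ and $W_a=(q_a,-q_a\cdot p_a)$. Then $W_a\cdot P_a=0$, and **Eq. 2** becomes

$$W_a\cdot P_b+W_b\cdot P_a=0\qquad\textbf{(Eq. 6)}$$

Fix a set $Z$. At each atom $v$, select chords $A'_v\subseteq A_v$ whose rows form a basis of the row space of the planar matrix restricted to the columns of $Z\cap\partial v$. Thus, $|A'_v|=\varphi_v(Z\cap\partial v)$. Given weights $\omega$ on the chords, put

$$\alpha_{uv}=\sum_{b:\,ub\in A_v}\omega_{ub}P_b\qquad(u\in\partial v)$$

We say that $v$ *loads* $u$ if $\alpha_{uv}\notin\operatorname{span}(P_u,P_v)$. The next lemma is a pinned version of Whiteley's coning principle [17].

**Lemma 1.** *Let $Y=Z\cap\partial v$.*

*(a) If $\omega$ is supported on $A'_v$ and $v$ loads no atom of $Y$, then $\omega=0$.*

*(b) If $q$ vanishes outside $Z$ and preserves the bonds at $v$ and the chords of $A'_v$, then it preserves all chords of $A_v$.*

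*Proof.* Write $p_a-p_v=\ell_a(y_a,1)$ for $a\in\partial v$. The points $y_a$ are generic in the plane. Atom $v$ does not load $u$ exactly when

$$\sum_b\ell_u\ell_b\,\omega_{ub}(y_b-y_u)=0$$

Hence, up to rescaling, the weights that load no atom of $Y$ are the row dependencies of the restricted planar matrix. This proves (a).

For (b), suppose first that $q_v\ne0$. By **Eq. 6**, $W_v$ is orthogonal to $P_v$ and to $P_u$ for each $u\in\partial v\setminus Y$. There are therefore at most two such neighbors. All distances among these neighbors and $v$ are preserved, so $q$ agrees on them with a rigid-body motion. After subtracting it, we may assume that $q$ vanishes at $v$ and on $\partial v\setminus Y$.

For $e\in A_v\setminus A'_v$, choose weights on $A'_v\cup\{e\}$, with $\omega_e\neq0$, that load no atom of $Y$. Each $W_u$ is now orthogonal to $P_u$ and $P_v$, so that

$$\sum_{ab}\omega_{ab}(W_a\cdot P_b+W_b\cdot P_a)=\sum_{u\in Y}W_u\cdot\alpha_{uv}=0$$

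On the left, all terms other than that of $e$ vanish. Hence, $e$ is preserved. ∎

Let $R_Z$ be the submatrix of $R$ whose columns belong to $Z$ and whose rows are the bonds meeting $Z$ and the selected chords. By **Lemma 1(b)**, its kernel is the space $K(Z)$ of floppy modes vanishing outside $Z$. Let $S(Z)=\ker R_Z^{\mathsf T}$ be its space of stresses. Counting rows and columns gives

$$\dim K(Z)=\Gamma(Z)+\dim S(Z)\qquad\textbf{(Eq. 7)}$$

Since $F\ge\dim K(Z)$, this proves part (i).

For part (ii), delete every bond at an atom lying on a short ring, together with the angles that involve it. This does not decrease $F$ and increases $\Gamma^*$ by at most $CN_g$. We may therefore assume that every ring has at least $g\ge5$ bonds. All positions are taken in the unit cube.

### *3.2 A conserved current*

Let $\omega\in S(Z)$ and $q\in K(Z)$, both extended by zero. By definition, $\sum_b\omega_{ab}(p_b-p_a)=0$ for $a\in Z$. We claim that, at every atom $a$,

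$$\sum_b\omega_{ab}(W_b-W_a)=0\qquad\textbf{(Eq. 8)}$$

The first three components express a known consequence of genericity [18]. Indeed, $R_Z$ has constant rank near $p$. For any displacement $h$ of all the atoms, $q$ therefore extends to a smooth family $q(t)\in\ker R_Z(p+th)$. Differentiating at $t=0$ and multiplying by $\omega^{\mathsf T}$ gives

$$\sum_{ab}\omega_{ab}(h_a-h_b)\cdot(q_a-q_b)=0$$

As $h$ is arbitrary, $\sum_b\omega_{ab}(q_b-q_a)=0$. For the fourth component, **Eq. 2** gives

$$q_b\cdot p_b-q_a\cdot p_a=(q_b-q_a)\cdot p_a+q_a\cdot(p_b-p_a)$$

Both terms vanish when summed against $\omega_{ab}$, the second because either $a\in Z$ or $q_a=0$.

We now let each bar carry, from $a$ to $b$, the tensor current

$$\mu_{ab}=\omega_{ab}(P_a\otimes W_b-P_b\otimes W_a)$$

The bracket equals $P_a\otimes(W_b-W_a)-(P_b-P_a)\otimes W_a$. Hence, $\sum_b\mu_{ab}=0$ at every atom. Rerouting the current of each chord through its center gives a conserved current on the chemical bonds:

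$$J_{uv}=\mu_{uv}+\sum_{b:\,ub\in A'_v}\mu_{ub}+\sum_{a:\,av\in A'_u}\mu_{av}\qquad\textbf{(Eq. 9)}$$

By the Cauchy–Schwarz inequality, $\sum_{uv}|J_{uv}|\le C|\omega||q|$, where all norms are Euclidean. Each scalar component of $J$ is a sum of currents around rings, with no cancellation on any bond. Since every ring has at least $g$ bonds,

$$|J_{uv}|\le C|\omega||q|/g\qquad\textbf{(Eq. 10)}$$

### *3.3 Absence of stress where the current is small*

Let $e$ be a row of $R_Z$. Let $o$ be its center if it is a chord, or one of its ends if it is a bond. Let $B$ be the ball of radius 4 around $o$, measured along bonds. We call $B$ *$\delta$-regular* if the following quantities are at least $\delta$:

- the length of every bond in $B$;
- $|\det(P_a,P_b,P_c,P_d)|$ for every path of four atoms in $B$;
- the least singular value of the map $\omega|_{A'_v}\mapsto(P_v\wedge P_u\wedge\alpha_{uv})_{u\in Z\cap\partial v}$, for every $v$ within distance 3 of $o$ with $A'_v\neq\emptyset$.

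By **Lemma 1(a)**, generic positions are $\delta$-regular for some $\delta>0$.

**Lemma 2.** *For all $\delta,\varepsilon'>0$, there is $\theta=\theta(\Delta,\delta,\varepsilon')>0$ with the following property. Let $B$ be $\delta$-regular and $|\omega|\le1$. Suppose that each $a\in Z\cap B$ has a mode $q^a\in K(Z)$ with $|q^a|\le1$, with speed at least $\delta$ at $a$, and with $|J(\omega,q^a)|\le\theta$ on every bond. Then $|\omega_e|\le\varepsilon'$.*

*Proof.* Otherwise, take counterexamples with $\theta\to0$ and restrict all data to $B$. There are finitely many combinatorial types of balls, including the choices of $Z$ and $A'_v$, so a subsequence converges. In the limit, $B$ is $\delta$-regular and $\omega_e\ne0$.

Take a generic linear combination $q$ of the limiting modes. It preserves the bonds of $B$ and is nonzero exactly on $Z\cap B$. As $J$ is linear in $q$, we have $J=0$ on all bonds whose ends are within distance 3 of $o$. Reducing the first tensor factor of **Eq. 9** modulo $\operatorname{span}(P_u,P_v)$ gives

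$$\alpha_{uv}\otimes W_u\equiv\alpha_{vu}\otimes W_v\qquad\textbf{(Eq. 11)}$$

We use two observations.

(1) If $v$ loads $u$, then **Eq. 11** makes $W_u$ a multiple of $W_v$. Thus, $W_v\cdot P_u=-W_u\cdot P_v=0$. If also $W_u\neq0$, then $W_v\ne0$ and $u$ loads $v$.

(2) No atom loads exactly one neighbor. Indeed, $\sum_{u\in\partial v}P_v\wedge P_u\wedge\alpha_{uv}=0$, because the two contributions of each chord cancel.

Suppose that an atom $v$ within distance 1 of $o$ loads some $u\in Z$. By (1), $u$ loads $v$, and $W_u$ and $W_v$ are nonzero and parallel. By (2), $v$ loads another neighbor $u'$, and $u$ loads another neighbor $v'$. By (1) again, the nonzero vector $W_v$ is orthogonal to $P_{u'},P_v,P_u,P_{v'}$. These four atoms form a path, which contradicts regularity.

Hence, such a $v$ loads no atom of $Z$, and regularity gives $\omega=0$ on $A'_v$. This is a contradiction if $e$ is a chord. If $e$ is a bond $uv$, then **Eq. 9** reduces to

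$$\omega_e(P_u\otimes W_v-P_v\otimes W_u)=0$$

The vectors $P_u,P_v$ are independent and one end of $e$ lies in $Z$. Thus, $\omega_e=0$, which is again a contradiction. ∎

### *3.4 Choice of the mobile atoms*

**Lemma 2** requires atoms that move appreciably. Put $\eta=\varepsilon/3$ and choose $Z$ to maximize $\dim K(Z)-\eta|Z|$. This choice, like that of the $A'_v$, can be made independently of the generic positions. It ensures that

$$F\le\dim K(Z)+\eta N,\qquad \dim K(Z)-\dim K(Z\setminus Y)\ge\eta|Y|\quad(Y\subseteq Z)\qquad\textbf{(Eq. 12)}$$

Call $a\in Z$ *slow* if $|q_a|<\delta$ for every unit vector $q\in K(Z)$. We control slow atoms by a determinant argument in the spirit of Lück [19].

**Lemma 3.** *Let the positions be independent and uniform in the unit cube. With probability at least $3/4$, for every $\delta\in(0,1)$ there are at most $CN/(\eta\log(1/\delta))$ slow atoms.*

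*Proof.* Let $\Pi$ be a nonzero integer polynomial in $k$ independent uniform variables on $[0,1]$, of degree at most $D$ in each. Then

$$\mathbb E\,|\Pi|^{-1/(2D)}\le3^k$$

To see this, factor $\Pi$ in its last variable $t$. Hölder's inequality and the bound $\int_0^1|t-\zeta|^{-1/2}dt<3$, valid for all complex $\zeta$, show that the linear factors contribute at most 3. Induction applies to the leading coefficient, ending with a nonzero integer.

Each atom meets at most $\Delta^2$ bars, so every minor of $R$ has degree at most $\Delta^2$ in each coordinate. There are at most $2^{CN}$ minors. By Markov's inequality and a union bound, with probability at least $3/4$, the positions are generic and all nonzero minors have modulus at least $e^{-CN}$.

Let $Y$ be the set of slow atoms. By **Eq. 12**, there are $m\ge\eta|Y|$ coordinate vectors at slow atoms whose orthogonal projections on $K(Z)$ are independent. Each projection has length below $\delta$. Append these coordinate vectors to a maximal independent set of rows of $R_Z$. The resulting vectors span a parallelepiped of volume at most $e^{CN}\delta^m$.

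By the Cauchy–Binet formula, this volume is at least the modulus of any maximal minor. One of these is nonzero and equals, up to sign, a minor of $R$. Hence, $e^{-CN}\le e^{CN}\delta^m$, which proves the lemma. ∎

### *3.5 Completion of the proof*

Since there are finitely many types of balls, the probability that a given ball is not $\delta$-regular is at most some $\rho(\delta)$ that tends to 0 with $\delta$. With probability at least $1/2$, at most $2\rho(\delta)N$ balls are irregular. For each $\delta$, we can therefore find generic positions satisfying both this bound and **Lemma 3**.

Choose $\delta$ so small that at most $\varepsilon N/3$ rows have a ball that is irregular or contains a slow atom. Next, choose $\varepsilon'$ with $\Delta^2\varepsilon'^2\le\varepsilon/3$. Finally, choose $g$ so large that $C/g\le\theta$ in **Eq. 10**. All these choices depend only on $\Delta$ and $\varepsilon$.

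By **Lemma 2**, every unit stress satisfies $|\omega_e|\le\varepsilon'$ on all other rows. As in [12], we compute a dimension as the trace of an orthogonal projection. There are at most $\Delta^2N$ rows, so that

$$\dim S(Z)=\sum_e\ \max_{\omega\in S(Z),\,|\omega|\le1}\omega_e^2\le\frac{2\varepsilon N}{3}$$

**Eqs. 7** and **12** now give $F\le\Gamma(Z)+\varepsilon N$. This proves **Theorem 1**. ∎

## 4. Rigidity of random networks

### *4.1 Compositional dependence of the number of floppy modes*

Consider finitely many species $\tau$ with limiting fractions $x_\tau$. Each species has a list of valences and a graph of intact angles between them. Each valence carries a label $j$ and can bond only to a complementary label $\bar j$, which may equal $j$. The network is obtained by pairing complementary valences uniformly at random, their numbers being such that this is possible. Let $\lambda_j=\lambda_{\bar j}>0$ be the limiting number of valences of label $j$ per atom. Loops and multiple bonds, whose expected number is bounded, are discarded.

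The labels describe chemical order. Thermal breaking of angles is described by treating each pattern of broken angles as a separate species.

Let $z_v=1$ if $v\in Z$ and $z_v=0$ otherwise. Then $\Gamma=\sum_v\gamma_v$, where

$$\gamma_v=3z_v-\tfrac12\sum_{u\in\partial v}\max(z_u,z_v)-\varphi_v(Z\cap\partial v)$$

Each $\gamma_v$ is supermodular. We use three standard properties of supermodular functions [20]. They are stable under sums and partial maximization. They have a smallest maximizer. This maximizer does not decrease when frozen variables are raised.

Following the zero-temperature cavity method [21], we summarize a branch of the network by a *message* $M(z,z')$, where $z$ is the state of the sender and $z'$ that of the receiver. Let $\mathcal M$ be the finite set of supermodular functions on $\{0,1\}^2$ such that $M(0,0)=0$, $|M|\le3\Delta+3$, and $M(z,z')+\frac12\max(z,z')$ is an integer.

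For an atom of species $\tau$ receiving $M_1,\dots,M_r$, we define a total $\beta$ and outgoing messages $M_i'$ by

$$\beta=\gamma_\tau(z,z_1,\dots,z_r)+\sum_iM_i(z_i,z),\qquad M_i'(z,z_i)=\max_{z_k,\,k\ne i}\big[\beta-M_i(z_i,z)\big]-\text{const}\qquad\textbf{(Eq. 13)}$$

where the constant makes $M'_i(0,0)=0$.

Let $\pi_j$ be a probability law on $\mathcal M$ for the message received through label $j$. Pick a valence of label $\bar j$, with weight $x_\tau$ for each such valence of species $\tau$. Feed independent messages with the laws $\pi$ to the other valences of its atom. We call $\pi$ *self-consistent* if the outgoing message has law $\pi_j$, for every $j$. This is a finite system of polynomial equations. With independent incoming messages, define the polynomial

$$\Phi(\pi)=\sum_\tau x_\tau\,\mathbb E\max\beta-\frac12\sum_j\lambda_j\,\mathbb E\max_{z,z'}\big[M(z,z')+M'(z',z)\big]\qquad\textbf{(Eq. 14)}$$

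where $M\sim\pi_j$ and $M'\sim\pi_{\bar j}$ are independent.

**Theorem 2.** *As $N\to\infty$, $F/N$ converges in probability to*

$$f=\max\{\Phi(\pi):\pi\text{ is self-consistent}\}\qquad\textbf{(Eq. 15)}$$

For each $g$, the expectation of $N_g$ is bounded. Moreover, exchanging the partners of two valences changes $\Gamma^*$ by at most $C$, so $\Gamma^*/N$ concentrates by Azuma's inequality [22]. By **Theorem 1**, it remains to find the limit of $\mathbb E\Gamma^*/N$. For this purpose, loops and multiple bonds may be retained.

### *4.2 Lower bound*

Let $\pi$ be self-consistent. The neighborhood of a random atom converges in law to a branching tree $T$ with root $o$. Feed independent messages with the laws $\pi$ into the ball of radius $L$ and propagate them inward. These constructions are consistent as $L$ grows, so they define inward messages on all of $T$. **Eq. 13** then defines the outward messages.

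Maximizing $\beta_v$ over all variables except $(z_u,z_v)$ gives $M_{u\to v}+M_{v\to u}$ up to a constant. Hence, the smallest maximizers of $\beta_u$ and $\beta_v$ both restrict to the smallest maximizer of this sum. They fit together into one random configuration $z$ on $T$.

The two messages on a bond of the root are independent, with laws $\pi_j$ and $\pi_{\bar j}$. Grouping the labels $j$ and $\bar j$ therefore gives

$$\mathbb E\gamma_o(z)=\mathbb E\max\beta_o-\mathbb E\sum_{u\in\partial o}M_{u\to o}(z_u,z_o)=\Phi(\pi)$$

For $u\in\{o\}\cup\partial o$, let $\xi^L_u$ be the probability that $z_u=1$ given the ball of radius $L\ge1$ around $u$. The messages entering this ball are independent with the laws $\pi$. Thus, $\xi_u^L$ is the same function of the ball for all these $u$. By martingale convergence, $\xi_u^L\to\xi_u=\mathbb E[z_u\mid T]$.

Apply this function to each atom of the finite network, using 0 where the ball is not a tree. Let $Z=\{u:\xi^L_u>t\}$, with $t$ uniform in $[0,1]$. Then $\mathbb E\Gamma(Z)/N$ tends to $\mathbb E\hat\gamma_o(\xi^L)$, where

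$$\hat\gamma_o(\xi)=\int_0^1\gamma_o(\mathbf 1_{\xi>t})\,dt$$

This is the Lovász extension, which is continuous and concave for a supermodular function [16]. Letting $L\to\infty$ and applying Jensen's inequality gives

$$\liminf\mathbb E\Gamma^*/N\ge\mathbb E\hat\gamma_o(\xi)\ge\mathbb E\gamma_o(z)=\Phi(\pi)$$

### *4.3 Upper bound*

We extract a self-consistent law from an optimal set. A small random perturbation is used to remove correlations, a familiar device in the theory of random factor graphs [23].

*Step 1: local changes have local effects.* Draw $s$ uniformly in $[0,\delta]$, then draw independent Poisson variables $\kappa_u$ of mean $s$. Replace $\gamma_u$ by $\gamma_u-\kappa_uz_u$. Call the resulting total $\Gamma^\kappa$ and its smallest maximizer $Z^*$. Clearly, $\mathbb E\Gamma^*\le\mathbb E\Gamma^\kappa(Z^*)+\delta N$.

Fix the network and a set $X$ of atoms. Let $Z^+$ and $Z^-$ be the smallest maximizers with all states on $X$ frozen to 1 and to 0, respectively. Any other frozen state gives a smallest maximizer between these two. Put $D=Z^+\setminus(Z^-\cup X)$.

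Let $h^\pm(s)$ be the two expected maxima, ignoring penalties on $X$. As $\Gamma^\kappa$ is an integer, raising $\kappa_u$ by one lowers a maximum by one if $u$ belongs to the smallest maximizer, and otherwise leaves it unchanged. Hence, $dh^\pm/ds=-\mathbb E_s|Z^\pm\setminus X|$. Since $|h^+-h^-|\le C|X|$, integration over $s$ gives

$$\mathbb E|D|\le C|X|/\delta\qquad\textbf{(Eq. 16)}$$

Furthermore, $D$ lies within distance $2|D|$ of $X$. Otherwise, a nonempty part $D_0$ would be at distance greater than 2 from $X\cup(D\setminus D_0)$. Adding $D_0$ would then give the same gain for $Z^+\setminus D_0$ as for $Z^-$. The first gain is positive by minimality of $Z^+$, whereas the second is not.

*Step 2: construction of messages.* Consider a bond $uv$ whose neighborhood is a tree. In the branch behind $u$, sum the perturbed $\gamma_w$ over the atoms within distance $L$ of $u$. Maximize over the states at distances $1,\dots,L-1$, freezing more distant states as in $Z^*$. Subtract the value of the sum at $Z^*$, and call the result $c^L(z_u,z_v)$. Put $M^L_{u\to v}=c^L-c^L(0,0)$.

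If $\kappa_u=0$, this message belongs to $\mathcal M$, since changing $(z_u,z_v)$ alters the sum by at most $3\Delta+3$. Also, **Eq. 13** turns messages of depth $L$ into messages of depth $L+1$.

Because $Z^*$ is globally optimal, it maximizes each $\beta_v$ and each bond sum. Therefore,

$$\Gamma^\kappa(Z^*)=\sum_v\max\beta_v-\sum_{uv}\max\big(M^L_{u\to v}+M^L_{v\to u}\big)\qquad\textbf{(Eq. 17)}$$

up to terms from short rings, whose expected size is $o(N)$.

The values of $c^L$ lie in $\frac12\mathbb Z$ and do not decrease with $L$. They are bounded below by $-C(1+\kappa_u)$ and, by optimality of $Z^*$, above by $C(1+\kappa_v)$. Thus, the expected number of depths at which they change is bounded. Given $L_0$, we can choose $L\in[L_0,2L_0]$ such that $M^{L+1}\neq M^L$ on an expected fraction at most $C/L_0+o(1)$ of the bonds.

*Step 3: independence.* Let $\nu(\tau,\mathbf m)$ be the fraction of atoms that have species $\tau$ and receive the list $\mathbf m$ of depth-$L$ messages in $\mathcal M$. Fix two such lists $(\tau,\mathbf m)$ and $(\tau',\mathbf m')$, and one valence in each with the same label. Exchanging these two entries gives lists $\tilde{\mathbf m}$ and $\tilde{\mathbf m}'$. Put

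$$\Psi=\nu(\tau,\mathbf m)\,\nu(\tau',\mathbf m')-\nu(\tau,\tilde{\mathbf m})\,\nu(\tau',\tilde{\mathbf m}')$$

Choose two independent uniform atoms. Let $E$ and $\tilde E$ be the events that they display the original and the exchanged lists. Then $\mathbb E\Psi^2=\mathbb E[\Psi(\mathbf 1_E-\mathbf 1_{\tilde E})]$.

If the atoms have species $\tau$ and $\tau'$, exchange the partners of the two valences. This preserves the law of the network. Let $X$ consist of the four atoms involved and their neighbors. Once $X$ is frozen, the maximization problem is the same before and after the exchange. Hence, $Z^*$ changes only on $X\cup D$.

By **Eq. 16**, outside an event of probability $C/(\delta L)+o(1)$, we have $2|D|+2\le L$ and the balls of radius $L+3$ around the two atoms are disjoint trees. The frozen states defining their messages are then unaffected. The exchange thus interchanges $E$ and $\tilde E$, while changing $\nu$ by $o(1)$. Consequently,

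$$\mathbb E\Psi^2\le C/(\delta L)+o(1)$$

*Step 4: passage to the limit.* Start from a subsequence realizing $\limsup\mathbb E\Gamma^*/N$. Let $N\to\infty$, then $L_0\to\infty$, then $\delta\to0$, along subsequences on which $\nu$ converges in law. Atoms with a penalty on themselves or a neighbor have expected density $O(\delta)$, and contribute $O(\delta N)$ in expectation to **Eq. 17**.

In the limit, $\nu$ has species fractions $x_\tau$, and every $\Psi$ vanishes almost surely. Let $\pi_j$ be the law under $\nu$ of a message received through label $j$. Sum the identity $\Psi=0$ over $\tau'$, its valences of label $j$, and $\mathbf m'$. This shows that each entry of $\mathbf m$ is independent of the others and has the law $\pi_j$ of its label.

Every message received through $j$ is sent through $\bar j$, so Step 2 shows that $\pi$ is self-consistent. **Eq. 17** now gives $\limsup\mathbb E\Gamma^*/N\le\mathbb E\Phi(\pi)$. The self-consistent laws form a nonempty compact set, so this is at most the maximum in **Eq. 15**. This proves **Theorem 2**. ∎

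## 5. Examples of constraints enumeration

### *5.1 A sharing rule*

In **Secs. 5.1–5.3**, $f$ denotes the limit of $F/N$ along any sequence of networks with $N_g/N\to0$ for every $g$. No randomness is required.

Split each BS constraint between its two ends. Distribute the $\varphi_v(\partial v)$ BB constraints of each atom $v$ among its neighbors, giving at most $\varphi_v(Y)$ to any subset $Y$. If atom $u$ receives a total $n_u$, then **Eq. 4** gives

$$\Gamma(Z)\le\sum_{u\in Z}(3-n_u)\qquad\textbf{(Eq. 18)}$$

By **Theorem 1**, $f=3-n_c$ if all $n_u\le3$, and $f=0$ if all $n_u\ge3$.

### *5.2 Network-forming oxides*

**Tab. 1** lists sharings compatible with **Eq. 3**. Here, Qⁿ denotes a tetrahedron with $n$ bridging oxygens (BO). Each non-bridging oxygen (NBO) receives its bond to the network former and two BB constraints, for a total of 3. An intact BO angle is shared equally by the two adjacent cations.

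**Tab. 1:** Sharing of constraints in oxide units.

| Unit | BO angle | BB given to each BO | Share of bond given to BO | Total for cation | Total for BO from this unit |
|---|---|---|---|---|---|
| Q⁴ | broken | 5/4 | 1/4 | 3 | 3/2 |
| BO₃ | intact | 1 | 1/2 | 3 | 3/2 |
| Q⁴ | intact | 5/4 | 1/2 | 4 | 7/4 |
| Q³ | intact | 1 | 1/2 | 3 | 3/2 |
| Q² | intact | 1/2 | 1/2 | 2 | 1 |

Every atom receives exactly 3 in SiO₂ with broken BO angles, in B₂O₃, and in P₂O₅ (made of Q³ units). With large rings, these networks therefore have vanishing densities of both floppy modes and redundant constraints. The condition $n_c=3$ alone shows only that these two densities are equal.

### *5.3 Sodium silicate*

For $(\mathrm{Na_2O})_x(\mathrm{SiO_2})_{1-x}$, we adopt the constraints of [3]. Each Na has one bond to an NBO, the angles at NBO are broken, and all other angles are intact. This gives $n_c=(11-10x)/3$, so **Eq. 1** predicts an isostatic glass at $x=1/5$.

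Assume that only Q⁴ and Q³ units occur for $x\le1/3$, and only Q³ and Q² units for $1/3\le x\le1/2$. Give each Na its own bond. In the first range, all other atoms receive at least 3. **Eq. 18** then bounds $\Gamma$ by two per Na atom, which is attained by the set of Na atoms. In the second range, no atom receives more than 3. Hence,

$$f=\max\left(\frac{4x}{3},\ \frac{10x-2}{3}\right)\qquad\textbf{(Eq. 19)}$$

Redundant constraints persist up to $x=1/3$, with a density of $(2-6x)/3$ per atom. At $x=1/5$, the equality $n_c=3$ hides $4/15$ floppy modes per atom, carried by Na, and as many redundant constraints. The anomalies measured near this composition [3] thus do not correspond to an isostatic state of this particular set of constraints.

If the BO angles are also broken, we can apply the first row of **Tab. 1** to all four oxygens of every tetrahedron. No atom then receives more than 3, and $f=3-n_c=7x/3$ for any distribution of Qⁿ units. Random networks with partially broken BO angles are covered by **Theorem 2**.

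### *5.4 Corner-sharing tetrahedra*

Finally, we consider a random version of the polytope networks of Gupta and Cooper [24]. Cations are 4-fold coordinated with intact angles and bond only to anions, whose angles are broken. There are $k_c$ anions of coordination number $c$ per tetrahedron, with $\sum_cck_c=4$. For instance, $c=1,2,3$ describe terminal, bridging, and tricluster oxygens.

A message $M$ from a cation affects an anion only through

$$\max_{z'}\big[M(z',z)-\tfrac12\max(z',z)\big]=\text{const}-mz$$

where $m$ is an integer. The anion then sends $(3-a)z-\frac12\max(z,z')$, where $a$ is the sum of the values of $m$ on its other bonds.

For a cation with $k$ mobile corners, maximizing over its own state leaves $3k-\min(k,1)-\min(2k,5)=\binom k2$, minus the values of $a$ at these corners. Its maximal total and outgoing value are therefore

$$d(a_1,\dots,a_4)=\max_{I\subseteq\{1,2,3,4\}}\Big[\tbinom{|I|}{2}-\sum_{i\in I}a_i\Big],\qquad m=3+d(a_1,a_2,a_3,3)-d(a_1,a_2,a_3,0)\qquad\textbf{(Eq. 20)}$$

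Each $a_i$ is, independently and with probability $ck_c/4$, a sum of $c-1$ independent copies of $m$. Thus, **Eq. 20** is an equation for a single law on $\{0,1,2,3\}$. The constants cancel between the anion and bond terms of **Eq. 14**. The limiting number of floppy modes per tetrahedron is the maximum, over the solutions, of

$$\mathbb E\,d(a_1,\dots,a_4)+\sum_ck_c\,\mathbb E(3-m_1-\dots-m_c)^+-4\,\mathbb E(3-m-a)^+\qquad\textbf{(Eq. 21)}$$

where all variables are independent and $t^+=\max(t,0)$.

The solution $m=0$ gives the Maxwell value $3\sum_ck_c-6$. Note that $d(3,3,0,0)=1$: a tetrahedron held at two corners can still rotate about the line joining them. Treating each shared corner as three generic bars would miss this mode.

## 6. Conclusion

For networks with large rings, the error of Maxwell counting is fully accounted for by the choice of which atoms move, provided that angular constraints are counted through planar ranks. This holds for any chemistry and any pattern of broken angles. For random networks, it reduces the dependence of $f$ on composition and on the fraction of intact angles to finitely many polynomial equations.

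The results concern generic positions and the number of floppy modes, and do not address elastic moduli or the geometry of rigid clusters. The ring size $g$ comes from a compactness argument and is not explicit. For real glasses, which contain many short rings, **Eq. 4** remains a lower bound that is always at least as accurate as **Eq. 1**. Estimating the additional modes due to these rings is left open.
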